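\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\mass}{\mathfrak m}
\newcommand{\sff}{\mathrm{II}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\title{A Positive Mass Theorem for Intermediate Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $m\ge3$ and $k\ge2$. We show that a positive mass theorem for nonnegative $m$-intermediate curvature holds on manifolds asymptotic to $\R^m\times S^k$ exactly when $(m-2)(k-2)\le2$.

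For $k=2$ we prove more, in every dimension and in the presence of arbitrary other ends. The mass has a sharp lower bound in terms of the curvature, and it vanishes only for the product $\R^m\times S^2$.
\end{abstract}

\maketitle

\section{Introduction}

The positive mass theorem of Schoen and Yau \cite{SY79} says that an asymptotically flat manifold of nonnegative scalar curvature has nonnegative mass, and that only Euclidean space has mass zero. Lohkamp \cite{Loh} reduced the inequality to the Geroch conjecture for connected sums with a torus. Both statements have since been extended to manifolds with arbitrary ends \cite{CL,LUY,Zhu} and to high dimensions \cite{SY17,BHHSZ,BW,BZ}.

Brendle, Hirsch and Johne extended the Geroch conjecture to a family of curvatures that runs from Ricci curvature ($m=1$) to scalar curvature ($m=n-1$).

\begin{defn}[\cite{BHJ}]
Let $K$ denote the sectional curvature of $(M^n,g)$. The \emph{$m$-intermediate curvature} at a point is
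\[
\cC_m=\min\sum_{p=1}^m\sum_{q=p+1}^nK(e_p,e_q),
\]
the minimum being taken over orthonormal bases $e_1,\dots,e_n$. The sum depends only on the span of $e_1,\dots,e_m$.
\end{defn}

\begin{thm}[{\cite[Theorem 1.5]{BHJ}}]\label{thm:BHJ}
Let $3\le n\le7$ and $1\le m\le n-1$. A closed $n$-manifold which maps with nonzero degree to $F^{n-m}\times\T^m$, for some closed manifold $F$, has no metric with $\cC_m>0$.
\end{thm}

Write $k=n-m$. The proof of Theorem~\ref{thm:BHJ} needs the inequality $(m-2)(k-2)\le2$, and Xu \cite{Xu} found metrics with $\cC_m>0$ on $S^k\times\T^m$ when it fails. Rigidity and splitting theorems appear in \cite{CKL,Xu,CH}. Chen \cite{Chen} showed that the obstruction survives connected sum with an arbitrary manifold if $n\le5$, or if $n\le7$ and $m\in\{1,n-2,n-1\}$.

In this paper we prove the positive mass theorem that goes with these results. The model is the product metric $g_0$ on $\R^m\times S^k$, where $m\ge3$, $k\ge2$, and the sphere is round of any radius. It has $\cC_m=0$. We write $D$ for its connection.

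\begin{defn}\label{def:end}
Let $(M^{m+k},g)$ be complete, connected and oriented, without boundary. It is \emph{asymptotic to $\R^m\times S^k$} along an end $E\cong\{|x|\ge1\}\times S^k$ if the following hold.
\begin{enumerate}
\item For some $\tau>(m-2)/2$, the tensor $q=g-g_0$ satisfies
\begin{equation}\label{eq:decay}
|D^jq|=O(|x|^{-\tau-j}),\qquad 0\le j\le3.
\end{equation}
\item $\cC_m$ is integrable on $E$.
\item The projection $E\to S^k$ extends to a smooth map $M\to S^k$.
\end{enumerate}
The \emph{mass} of $E$ is
\[
\mass=\lim_{\rho\to\infty}\int_{\{|x|=\rho\}\times S^k}\big(\partial_jq_{ij}-\partial_i\tr_{g_0}q\big)\frac{x_i}{|x|}.
\]
Here $i,j$ are summed over $\R^m$, while the trace is over all $m+k$ directions.
\end{defn}

Condition (3) takes the place of the degree hypothesis in Theorem~\ref{thm:BHJ}. Our first result treats $m=n-2$ in all dimensions.

\begin{thm}\label{thm:main}
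Let $m\ge3$, and let $M$ be asymptotic to $\R^m\times S^2$ along $E$, the other ends being arbitrary. If $\cC_m\ge0$, then
\begin{equation}\label{eq:mass}
\mass\ \ge\ \cE:=\inf_\chi\int_M4|\nabla\chi|^2+2\,\cC_m\chi^2\ \ge\ 0.
\end{equation}
The infimum is over smooth $\chi$ which equal $1$ far out in $E$ and have bounded support in $M\setminus E$. If $\mass=0$, then $M$ is isometric to $\R^m\times S^2$.
\end{thm}

Equality $\mass=\cE$ occurs with positive mass (Remark~\ref{rem:sharp}). Our second result finds all the dimensions in which the mass has a sign.

\begin{thm}\label{thm:range}
Let $m\ge3$ and $k\ge2$. The following are equivalent.
\begin{enumerate}
\item Every one-ended manifold asymptotic to $\R^m\times S^k$ with $\cC_m\ge0$ has $\mass\ge0$.
\item $(m-2)(k-2)\le2$.
\end{enumerate}
If $(m-2)(k-2)=2$, there are such manifolds with $\mass=0$ which are not isometric to the model.
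\end{thm}

Applied to the product of an asymptotically flat manifold with a small sphere, Theorem~\ref{thm:main} returns the Riemannian positive mass theorem. For warped products it becomes a weighted positive mass theorem of the type in \cite{BO}. In general we assume no symmetry or fibration away from infinity. The theorems of Dai \cite{Dai} and Minerbe \cite{Min} on fibered ends concern Ricci-flat fibers. Our model has positive scalar curvature, and they do not apply to it.

The proof of \eqref{eq:mass} closes up $E$ to a torus, as in \cite{Loh}, and then slices by Gromov's $\mu$-bubbles \cite{Gro}. The other ends are handled in a cyclic cover, as in \cite{CL,Chen}. The idea of continuing the slicing on the regular part of a singular hypersurface, with the singular set shielded off, is taken from \cite{BHHSZ,BW,BZ}. Those papers change the metric conformally, which does not respect $\cC_m$. We pay for the shield with a Hardy inequality, a device also used in \cite{OAI1}.

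Rigidity is usually proved by varying the metric in the direction of its Ricci tensor. That is not available here, because $\cC_m$ is a minimum over planes. We use the graph metrics $g+t^2du^2$, whose sectional curvatures are controlled by the Gauss equation. The scalar curvature identity for graphs goes back to Schoen and Yau \cite{SY81}, and we use it in the measure preserving form of \cite{OAI1,OAI2}. When the mass is zero, it yields $\|\nabla^2u\|_{L^2}\le C\|\Delta u\|_{L^2}$ for asymptotically linear $u$, and this splits $M$.

We do not settle what we regard as the main open problem for $m=n-2$, namely whether $\cC_{n-2}\ge1$ bounds the Urysohn $(n-3)$-width, in analogy with the scalar curvature theorem of \cite{OAI1}. We also leave open rigidity for $m=k=3$, and arbitrary ends for $k>2$.

Section 2 contains preliminaries on weights and on the asymptotic region. Section 3 develops the slicing. Theorems~\ref{thm:main} and~\ref{thm:range} are proved in Sections 4 and 5.

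\section{Preliminaries}

\subsection{Weights}
On a Riemannian manifold $Y$ of dimension at least two, with scalar curvature $R$, put
\[
K^+=\max\{0,\max K\},\qquad P=R-2K^+.
\]
In dimension $n\ge3$ we have $2\cC_{n-2}=R-2\max K$. So $P=2\cC_{n-2}$ wherever $\max K\ge0$, and in particular wherever $\cC_{n-2}\ge0$. On a surface, $P\le0$.

For a smooth function $w$ and $\chi\in C_c^\infty(Y)$, let
\[
P_w=P-2\Delta w-|\nabla w|^2,\qquad Q_w(\chi)=\int_Y\big(4|\nabla\chi|^2+P_w\chi^2\big)e^w .
\]
Integration by parts gives $Q_w(\chi)=Q_0(e^{w/2}\chi)$. For a continuous function $V$, we write $Q\ge V$ if $Q_w(\chi)\ge\int V\chi^2e^w$ for all $\chi$. This condition does not depend on $w$.

\begin{lem}\label{lem:weight}
If $Q\ge V$ and $\varepsilon$ is a positive continuous function, then $P_w\ge V-\varepsilon$ for some smooth $w$. Completeness is not needed.
\end{lem}

\begin{proof}
Choose a smooth $f$ with $P-V\le f\le P-V+\varepsilon$. The operator $-4\Delta+f$ is nonnegative, so on each component it has a smooth positive supersolution $\phi$. This is a first eigenfunction, or a limit of normalized Dirichlet eigenfunctions of an exhaustion. Then $P_{2\log\phi}=P-4\Delta\phi/\phi\ge P-f$.
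\end{proof}

\subsection{The asymptotic region}
For $g_0$, the sum defining $\cC_m$ has a unique and nondegenerate minimum at the plane $\R^m$, since $k\ge2$. Hence $\cC_m$ is a smooth function of the curvature tensor near that of $g_0$, and the minimizing plane remains unique. Consider a warped product whose curvature tensor, after scaling, is in this neighborhood. The minimizing plane is fixed by the isotropy group $O(k)$, so it is horizontal, and
\begin{equation}\label{eq:warped}
2\cC_m(g_B+\varphi^2g_{S^k})=R_{g_B}-2k\,\frac{\Delta_{g_B}\varphi}{\varphi}.
\end{equation}

Call a symmetric tensor \emph{invariant} if it is fixed by $O(k+1)$. It then has the form $T=T_{ij}(x)dx^idx^j+\eta(x)g_{S^k}$, and we put
\[
\ell(T)=\partial_i\partial_jT_{ij}-\Delta\tr_{g_0}T,\qquad \|T\|=|x|^{-2}|T|+|x|^{-1}|DT|+|D^2T|.
\]

\begin{lem}\label{lem:expand}
Let $q$ satisfy \eqref{eq:decay}, and let $\bar q$ be its average over $O(k+1)$. For large $|x|$,
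\begin{equation}\label{eq:expand}
2\cC_m(g_0+q)=\ell(\bar q)+e+O(|x|^{-2\tau-2}),
\end{equation}
where $e=O(|x|^{-\tau-3})$ has mean zero on each sphere $\{x\}\times S^k$. If $T$ is invariant and $\|T\|=O(|x|^{-\tau-2})$, then
\begin{equation}\label{eq:expandT}
2\cC_m(g_0+q+T)=2\cC_m(g_0+q)+\ell(T)+O(|x|^{-\tau}\|T\|).
\end{equation}
\end{lem}

\begin{proof}
Let $\xi$ be a function, one-form or symmetric two-tensor on $S^k$, and let $j\ge1$. If $D^j\xi=0$, then $\xi$ is parallel, hence invariant. By compactness, $\|\xi-\bar\xi\|_{C^j}\le C\sup|D^j\xi|$ in general. Applying this to the $x$-derivatives of $q$ shows that the two-jet of $q-\bar q$ is $O(|x|^{-\tau-3})$.

By \eqref{eq:warped}, $2\cC_m(g_0+\bar q)$ is $\ell(\bar q)$ plus terms $\bar q*D^2\bar q$ and $D\bar q*D\bar q$, with coefficients smooth in $\bar q$. This gives both formulas when $q=\bar q$. The general case follows from Taylor's formula in $q-\bar q$. Here $e$ is the linearization of $2\cC_m$ at $g_0$ applied to $q-\bar q$. It has mean zero because the linearization commutes with averaging.
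\end{proof}

In particular $\ell(\bar q)$ is integrable in Definition~\ref{def:end}, and the mass exists by the divergence theorem.

\begin{constr}[Closing up the end]\label{constr}
Fix a smooth $\zeta:[0,\infty)\to[0,1]$, equal to $1$ near $[0,1]$ and to $0$ near $[2,\infty)$, and put $\zeta_\lambda=\zeta(|x|/\lambda)$. For large $\lambda$, replace $g$ on $E$ by $g_\lambda=g_0+\zeta_\lambda q$. Remove the part of $E$ outside the cube $[-4\lambda,4\lambda]^m$ and identify opposite faces. This gives a complete oriented manifold $N_\lambda$.

Collapsing $M\setminus E$ to a point defines a smooth map $F:N_\lambda\to\T^m$ which is constant outside a compact set. Together with the map to $S^k$, it has degree $\pm1$. On $A_\lambda=\{\lambda\le|x|\le2\lambda\}\times S^k$, Lemma~\ref{lem:expand} and $2\tau+2>m$ give
\begin{equation}\label{eq:annulus}
|\cC_m(g_\lambda)|\le C\lambda^{-\tau-2},\qquad \int_{A_\lambda}2\cC_m(g_\lambda)=-\mass+o(1)\quad(\lambda\to\infty).
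\end{equation}
Beyond $A_\lambda$ the metric is the product, and $\cC_m=0$.
\end{constr}

\section{$\mu$-bubbles}

Let $Y^{d+1}$ be an oriented Riemannian manifold, $d\ge2$, and let $w,h$ be smooth functions on it. We call $\Sigma=\partial\Omega$ a \emph{$\mu$-bubble} if it is compact and the Caccioppoli set $\Omega$ minimizes
\[
\mathcal A(\Omega)=\int_{\partial^*\Omega}e^w+\int_\Omega h\,e^w
\]
under changes compactly supported in a neighborhood of $\Sigma$. Such a set is an almost minimizer of perimeter for a conformal metric. We use two facts from regularity theory \cite{Sim,Mag}.
\begin{itemize}
\item $\Sigma$ is smooth outside a closed set $Z$ of Hausdorff dimension at most $d-7$, and $Z$ is empty if $d\le6$.
\item Rescalings of $\Omega$ about points of $\Sigma$, at scales tending to zero, subconverge to perimeter minimizers in $\R^{d+1}$. These satisfy the same dimension bound, and limits of singular points are singular.
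\end{itemize}

The quantity $P_w$ passes to $\mu$-bubbles in the same way as weighted scalar curvature.

\begin{lem}\label{lem:stable}
For $\chi\in C_c^\infty(\Sigma\setminus Z)$,
\[
\int_\Sigma\big(2|\nabla\chi|^2+P^\Sigma_w\chi^2\big)e^w\ge\int_\Sigma\big(P^Y_w+h^2-2|\nabla h|\big)\chi^2e^w .
\]
\end{lem}

\begin{proof}
With outward normal $\nu$, the first and second variations give $H+\partial_\nu w=-h$ and
\[
\int|\nabla\chi|^2e^w\ge\int\big(|\sff|^2+\Ric(\nu,\nu)-\nabla^2w(\nu,\nu)-\partial_\nu h\big)\chi^2e^w .
\]
Put $S=R-2\Delta w-|\nabla w|^2$. The traced Gauss equation and the identity $\Delta_Yw=\Delta_\Sigma w+H\partial_\nu w+\nabla^2w(\nu,\nu)$ give
\[
2\big(|\sff|^2+\Ric(\nu,\nu)-\nabla^2w(\nu,\nu)\big)=S^Y-S^\Sigma+|\sff|^2+h^2 .
\]
Finally, $2\det(\sff|_\sigma)\le|\sff|^2$ for every tangent two-plane $\sigma$, so $2K^+_\Sigma\le2K^+_Y+|\sff|^2$.
\end{proof}

\begin{lem}\label{lem:barrier}
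Let $K\subset U\subset Y$ with $K$ compact and $U$ open. There is $H_0=H_0(K,U,g,w)$ with the following property. Suppose $\Omega$ minimizes $\mathcal A$ under changes compactly supported in $U$. If $h\ge H_0$ on $U$, then $\Omega$ misses a neighborhood of $K$. If $h\le-H_0$ on $U$, then $\Omega$ contains a neighborhood of $K$.
\end{lem}

\begin{proof}
Fix a small $s_0$ with $B(x,s_0)\Subset U$ for all $x\in K$. Let $v(s)$ be the weighted volume of $\Omega\cap B(x,s)$. Comparison with $\Omega\setminus B(x,s)$, together with the local isoperimetric inequality, gives
\[
v'\ge H_0v,\qquad v'\ge c\,v^{d/(d+1)}\qquad\text{for almost every }s<s_0 .
\]
The first inequality makes $v(s_0/2)$ as small as we like when $H_0$ is large. The second then forces $v(s_0/4)=0$. For the other statement, pass to the complement.
\end{proof}

The next function will shield the singular set. We write $\Delta_w=\Delta+\nabla w\cdot\nabla$ on $\Sigma\setminus Z$.

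\begin{lem}\label{lem:G}
Suppose $Z\neq\emptyset$, and let $\delta$ be the distance to $Z$ in $Y$. There is a smooth positive function $G_0$ on $\Sigma\setminus Z$ such that, near $Z$,
\[
C^{-1}\delta^{-2}\le G_0\le C\delta^{-2},\qquad|\nabla G_0|\le C\delta^{-3},\qquad-\Delta_wG_0\ge C^{-1}\delta^{-4}.
\]
\end{lem}

\begin{proof}
Here $d\ge7$. We claim that there is $\theta>0$ such that, for $z\in Z$ and $s\le\theta$, the set $Z\cap\overline B(z,s)$ is covered by balls centered on $Z$ with radii $s_i\in[\theta s,s/2]$ and $\sum s_i^{d-6}\le s^{d-6}$.

If not, rescale a sequence of counterexamples to unit size and pass to a limit. Its singular set has zero $(d-6)$-dimensional measure. Cover the part in a closed ball of radius $2$ by finitely many open balls with $\sum s_i^{d-6}$ very small. Far along the sequence these balls cover the rescaled sets $Z\cap\overline B(z,s)$. Recentering them on $Z$ and tripling the radii gives a contradiction.

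Iterate the claim, stopping whenever a radius is at most $\rho$. This shows that for $\rho\le s$, the part of $Z$ in any ball of radius $s$ is covered by $C(s/\rho)^{d-6}$ balls of radius $\rho$.

Embed a neighborhood of $\Sigma$ in $Y$ isometrically in a Euclidean space. Distances change by bounded factors, and $\Sigma\setminus Z$ has bounded mean curvature vector. For $i\ge0$ let $\rho_i=2^{-i}$, and let $Z_i$ be a maximal $\rho_i$-separated subset of $Z$. For $a\ge d-3$ put
\[
\Gamma_a(x)=\sum_{i\ge0}\rho_i^{d-5}\sum_{z\in Z_i}\big(\rho_i^2+|x-z|^2\big)^{-a/2}.
\]
Summing over dyadic shells about $x$, the covering bound gives
\[
\Gamma_a\le C\sum_i\rho_i(\rho_i+\delta)^{d-6-a}\le C\delta^{d-5-a}.
\]
A single term with $\rho_i$ comparable to $\delta$ gives the reverse inequality for small $\delta$.

Take $G_0=\Gamma_{d-3}$. It is smooth off $Z$, and $|\nabla G_0|\le C\Gamma_{d-2}$. The function $p=\rho_i^2+|x-z|^2$ satisfies $\Delta_wp=2d+O(p^{1/2})$ and $|\nabla p|^2\le4p$, so
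\[
-\Delta_w\,p^{-(d-3)/2}\ge(d-3)\,p^{-(d-1)/2}-Cp^{-(d-2)/2}.
\]
Hence $-\Delta_wG_0\ge(d-3)\Gamma_{d-1}-C\Gamma_{d-2}$, which proves the last estimate.
\end{proof}

Let $\sigma_j$ be the volume form of total mass one on the unit sphere $S^j$. For $j=0$ it is the function $\pm\frac12$.

\begin{prop}\label{prop:descent}
Let $\Lambda_0=1$ and $\Lambda_j=16\Lambda_{j-1}+102$. Let $\Sigma^{j+2}\subset Y$ be a $\mu$-bubble, and let $\omega$ be a closed two-form on $Y$. Let $r>0$ and $\Phi$, with values in $S^j$, be smooth near $\Sigma$. Suppose that along $\Sigma$
\[
|\nabla r|\le1,\qquad|d\Phi|\le r^{-1},\qquad P_w+h^2-2|\nabla h|\ge\Lambda_jr^{-2}.
\]
Then $\int_\Sigma\Phi^*\sigma_j\wedge\omega=0$.
\end{prop}

\begin{proof}
If $j=0$, then $\Sigma$ is a smooth closed surface. It must be empty, for otherwise Lemma~\ref{lem:stable} gives $0<Q_0(1)=\int_\Sigma P^\Sigma\le0$.

For $j\ge1$ we construct a $\mu$-bubble in $Y'=\Sigma\setminus Z$ and use induction. We assume $Z\ne\emptyset$. If $Z$ is empty, the same proof applies with $G$ and $h_1$ omitted.

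\smallskip
\textbf{Step 1: a new weight.}
Let $G$ be $G_0$ plus a large constant. It is proper on $Y'$. By Lemma~\ref{lem:G}, the function $V_1=r^{-2}-\Delta_wG/G$ is nonnegative, and there are $c,C_1>0$ with
\begin{equation}\label{eq:nearZ}
V_1\ge3cG,\qquad|\nabla\log G|\le C_1\sqrt G\qquad\text{near }Z .
\end{equation}
Expanding $\int G\,|\nabla(\chi/\sqrt G)|^2e^w\ge0$ gives the Hardy inequality
\[
\int2|\nabla\chi|^2e^w\ge\int\Big(\frac12|\nabla\log G|^2-\frac{\Delta_wG}G\Big)\chi^2e^w .
\]
Add it to the inequality of Lemma~\ref{lem:stable}, and apply Lemma~\ref{lem:weight} with $\varepsilon=r^{-2}$. We obtain $w'$ on $Y'$ with
\begin{equation}\label{eq:newweight}
P_{w'}\ge(\Lambda_j-2)r^{-2}+\tfrac12|\nabla\log G|^2+V_1 .
\end{equation}

\smallskip
\textbf{Step 2: a new map.}
Since $\dim Z\le j-5$, there is $p\in S^j$ with $\pm p\notin\Phi(Z)$. Let $\pi:S^j\setminus\{\pm p\}\to S^{j-1}$ be the projection along meridians, and put
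\[
f=\langle\Phi,p\rangle,\qquad\Phi'=\pi\circ\Phi,\qquad r'=\tfrac12r\sqrt{1-f^2}.
\]
Where $|f|<1$ we have $|\nabla r'|\le1$ and $|d\Phi'|\le1/r'$. Near $Z$ the function $r'$ has a positive lower bound. Choose $a$ so large that on $\{G\ge a\}$ the inequalities \eqref{eq:nearZ} hold, $|f|$ is bounded away from $1$, and
\begin{equation}\label{eq:a}
cG\ge\Lambda_{j-1}(r')^{-2}.
\end{equation}

\smallskip
\textbf{Step 3: a new function $h$.}
Let $H_0$ be a constant of Lemma~\ref{lem:barrier} for both of the pairs
\[
K_\pm=\{\pm f\ge\tfrac34,\ G\le a\},\qquad U_\pm=\{\pm f>\tfrac12,\ G<2a\}.
\]
The solution of $\psi'=\psi^2/4+49$, $\psi(0)=0$, blows up at $\pi/7<1/2$. So there are bounded, odd, nondecreasing smooth functions $\psi$ with $\psi'\le\psi^2/4+49$ and $\psi(1/2)$ arbitrarily large. Choose one so that $h_0=\psi(f)/r$ satisfies $\pm h_0\ge H_0$ on $U_\pm$. Then $h_0$ is bounded, and
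\begin{equation}\label{eq:h0}
2|\nabla h_0|\le2r^{-2}(|\psi|+\psi')\le h_0^2+100r^{-2}.
\end{equation}

Next choose $a'\ge2a$ with $ca'\ge4\sup h_0^2$. Let $h_1=\sqrt G\,\beta(\log G)$, where $\beta$ is smooth and nondecreasing, vanishes up to $\log a'$, and satisfies $2C_1\beta'\le\beta^2/4+c$. Then
\begin{equation}\label{eq:h1}
2|\nabla h_1|\le h_1|\nabla\log G|+2C_1G\beta'\le\tfrac34h_1^2+\tfrac12|\nabla\log G|^2+cG .
\end{equation}
By blow-up again, there is $a''>a'$ such that $\beta(\log a'')$ can be made arbitrarily large. Choose $\beta$ so that on $U=\{a''<G<3a''\}$ the function $h'=h_0+h_1$ exceeds the constant of Lemma~\ref{lem:barrier} for $U$ and $K=\{G=2a''\}$.

Combine \eqref{eq:nearZ}, \eqref{eq:newweight} and \eqref{eq:h0}. On $\{G\ge a'\}$, use also \eqref{eq:h1} and $(h')^2\ge\frac34h_1^2-3h_0^2$. The result is
\begin{equation}\label{eq:total}
P_{w'}+(h')^2-2|\nabla h'|\ge16\Lambda_{j-1}r^{-2}+cG\,\mathbf 1_{\{G\ge a\}}.
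\end{equation}

\smallskip
\textbf{Step 4: a new bubble.}
Minimize the functional $\mathcal A$ of $(w',h')$ among subsets of the compact set $\{G\le4a''\}$. The minimizer misses a neighborhood of $\{G=2a''\}$. Let $\Omega'$ be its part in $\{G<2a''\}$. Then $\Sigma'=\partial\Omega'$ is a $\mu$-bubble in $Y'$. Moreover $\Omega'$ contains a neighborhood of $K_-$ and misses a neighborhood of $K_+$.

So at each point of $\Sigma'$, either $G\ge a$, or $|f|\le3/4$ and $r'\ge r/4$. In both cases $|f|<1$, and by \eqref{eq:a} the right side of \eqref{eq:total} is at least $\Lambda_{j-1}(r')^{-2}$. By induction, $\int_{\Sigma'}(\Phi')^*\sigma_{j-1}\wedge\omega=0$.

Take a cap about $-p$ whose preimage in $\Sigma$ lies in $K_-$. Multiply $\pi^*\sigma_{j-1}$ by a cutoff which vanishes near $-p$ and equals $1$ outside the cap. This gives a form $\gamma$ on $S^j\setminus\{p\}$. The form $d\gamma$ is supported in the cap and is cohomologous on $S^j$ to $\pm\sigma_j$. By Stokes' theorem, and since $\Sigma$ is a cycle,
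\[
0=\int_{\Sigma'}\Phi^*\gamma\wedge\omega=\int_{\Omega'}\Phi^*d\gamma\wedge\omega=\int_\Sigma\Phi^*d\gamma\wedge\omega=\pm\int_\Sigma\Phi^*\sigma_j\wedge\omega.\qedhere
\]
\end{proof}

We now obtain the obstruction that we need. It is a spectral form of the case $m=n-2$ of Chen's theorem, without a bound on $n$.

\begin{thm}\label{thm:key}
Let $N^{m+2}$, $m\ge3$, be complete, connected and oriented. Suppose that $F:N\to\T^m$ is smooth and constant outside a compact set, and that $\int_NF^*\mathrm{vol}\wedge\omega\ne0$ for some closed two-form $\omega$. Then there is no positive continuous $V$ with $Q\ge V$ on $N$.
\end{thm}

\begin{proof}
Otherwise Lemma~\ref{lem:weight} gives $w$ with $P_w>0$. Write $F=(F_1,F')$, where $F_1$ takes values in $\R/\Z$. We may assume $F_1=1/2$ outside a compact set $K$. Let $\varrho\ge0$ be a proper smooth function on $N$, with bounded gradient, which vanishes near $K$.

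On the cyclic cover $\hat N$ induced by $F_1$, lift $F_1$ to a real function $t$ and put $s=t+\operatorname{sign}(t)\varrho$. Then $s$ is smooth and proper, $|\nabla s|\le L$ for some $L$, and $s=t$ where $|t|<1/2$. Let $h=\psi(s)$, where $\psi$ is smooth, odd and nondecreasing, $\psi(1)>0$, and
\[
4L\psi'\le\min_{|s|\le1}P_w\ \text{ on }[-1,1],\qquad2L\psi'\le\psi^2\ \text{ elsewhere}.
\]
There is $s_0$ such that $\psi(s_0)$ can be made arbitrarily large. For all these choices, $P_w+h^2-2|\nabla h|\ge P_w/2\ge v_0$ on $\{|s|\le s_0+2\}$, with a fixed constant $v_0>0$.

Let $Y\to\hat N$ be the finite cover obtained by pulling back, under $F'$, multiplication by an integer $l$ on $\T^{m-1}$. Compose the lift of $F'$ with a fixed map $\T^{m-1}\to S^{m-1}$ of degree one. This gives $\Phi:Y\to S^{m-1}$ with $|d\Phi|\le C/l$. Put $r=l/C$, and fix $l$ so that $\Lambda_{m-1}r^{-2}\le v_0$.

Minimize $\mathcal A$ among sets lying between $\{s\le-s_0-2\}$ and $\{s<s_0+2\}$. If $\psi(s_0)$ is large, Lemma~\ref{lem:barrier} shows that the part of the boundary in $\{|s|<s_0+1\}$ is a $\mu$-bubble $\Sigma$. It is homologous to a regular level of $t$ near $0$. Hence $\int_\Sigma\Phi^*\sigma_{m-1}\wedge\omega$ is a nonzero multiple of $\int_NF^*\mathrm{vol}\wedge\omega$. This contradicts Proposition~\ref{prop:descent}.
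\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Here $k=2$, and $P=2\cC_m$ on $M$ and on $N_\lambda$ for large $\lambda$. For $\chi\in C_c^\infty(N_\lambda)$, let $\bar\chi$ be its mean over $A_\lambda$, and put $\mathcal D=\int_{N_\lambda}|\nabla\chi|^2$. Constants $C$ are independent of $\lambda$ and $\chi$. The symbol $o(1)$ denotes a quantity independent of $\chi$ which tends to zero as $\lambda\to\infty$.

Theorem~\ref{thm:key} applies to $N_\lambda$, with $\omega$ the pullback of the area form of $S^2$. Consequently, for no complete metric on $N_\lambda$, weight $w$ and constant $c>0$ can we have
\begin{equation}\label{eq:forbidden}
Q_w(\chi)\ge c\,(\mathcal D+\bar\chi^2)\qquad\text{for all }\chi .
\end{equation}
Indeed, by the Poincar\'e inequality the right side controls $\int\chi^2$ on each set of a compact exhaustion. A rapidly convergent combination of these inequalities would give $Q\ge V>0$.

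We need two estimates. The Poincar\'e inequality on $A_\lambda$ reads $\int_{A_\lambda}(\chi-\bar\chi)^2\le C\lambda^2\mathcal D$. Together with \eqref{eq:annulus} and $\tau+1>m/2$, it gives
\begin{equation}\label{eq:shell}
\int_{A_\lambda}P\chi^2\ge-\mass\,\bar\chi^2-o(1)(\mathcal D+\bar\chi^2).
\end{equation}
Since $m\ge3$, Hardy's inequality $\int_E|x|^{-2}v^2\le C\int_E|\nabla v|^2$ holds for all $v$ that vanish for large $|x|$. Applied to $v=\zeta_\lambda(\chi-\bar\chi)$, it gives
\begin{equation}\label{eq:hardy}
\int_{1\le|x|\le2\lambda}|x|^{-2}(\chi-\bar\chi)^2\le C\mathcal D .
\end{equation}

\subsection{The mass inequality}
By \eqref{eq:hardy} there is $\rho\in[\sqrt\lambda,\lambda/2]$ with
\[
\int_{A_\rho}|\nabla\chi|^2+|x|^{-2}(\chi-\bar\chi)^2\le\frac{C\mathcal D}{\log\lambda}.
\]
Define $\tilde\chi$ on $M$ to be $\bar\chi+\zeta_\rho(\chi-\bar\chi)$ on $E$, and $\chi$ elsewhere. Let $M_\lambda$ be $M$ with the part $\{|x|>\lambda\}$ of $E$ removed. On $E$ the function $P$ is nonnegative, integrable and $O(|x|^{-2})$. Therefore
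\[
\cE\bar\chi^2\le\int_M4|\nabla\tilde\chi|^2+P\tilde\chi^2\le4\mathcal D+\int_{M_\lambda}P\chi^2+o(1)(\mathcal D+\bar\chi^2).
\]
With \eqref{eq:shell}, we find on $N_\lambda$, for any $\varepsilon\in(0,1)$,
\[
Q_0(\chi)\ge4\varepsilon\mathcal D+\big((1-\varepsilon)\cE-\mass\big)\bar\chi^2-o(1)(\mathcal D+\bar\chi^2).
\]
If $\mass<\cE$, this is \eqref{eq:forbidden} for small $\varepsilon$ and large $\lambda$. Hence $\mass\ge\cE$. \qed

\begin{rem}\label{rem:sharp}
Let $\varphi=1+(1+|x|^2)^{-(m-2)/2}$ and $g=dx^2+\varphi^2g_{S^2}$, with $S^2$ small. By \eqref{eq:warped}, $2\cC_m=-4\Delta\varphi/\varphi>0$. Integration by parts shows that the integral in \eqref{eq:mass} is at least $\mass+4\int|\nabla_x(\varphi\chi)|^2\,dV_{g_0}$, with equality when $\chi$ depends only on $x$. Approximating $\chi=1/\varphi$ gives $\cE=\mass>0$.
\end{rem}

\subsection{Rigidity}
For a symmetric form $B$ with eigenvalues $\kappa_i$, let
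\[
\cN(B)=|B|^2-2\max\big\{0,\ \max_{i<j}\kappa_i\kappa_j\big\}.
\]
Then $\cN(B)\ge0$, with equality only if the eigenvalues are $\kappa,\kappa,0,\dots,0$. By homogeneity,
\begin{equation}\label{eq:algebra}
|B|^2\le C_n\big(\cN(B)+(\tr B)^2\big).
\end{equation}

\begin{lem}\label{lem:graph}
Let $\alpha$ be a closed one-form on $(Y,g)$. Put
\[
g'=g+\alpha\otimes\alpha,\qquad W=\sqrt{1+|\alpha|^2},\qquad X=\alpha^\sharp/W,\qquad H=\dv X,
\]
and let $w=-\log W$. Then
\[
Q^{g'}_w(\chi)\ge\int_Y\Big(4|\nabla\chi|_{g'}^2+\big(P^g+\cN_{g'}(\nabla\alpha/W)-H^2\big)\chi^2-4H\chi\,X(\chi)\Big)\,dV_g .
\]
\end{lem}

\begin{proof}
Locally $\alpha=du$, and $g'$ is the metric of the graph of $u$ in $Y\times\R$. For the downward normal $\nu$, the graph has second fundamental form $\sff=\nabla\alpha/W$ and mean curvature $H$. The vertical vector field is parallel, so $\phi=1/W$ satisfies the Jacobi equation
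\[
\Delta_{g'}\phi=-\big(|\sff|^2+\Ric(\nu,\nu)+X(H)\big)\phi .
\]
Since $R_{g'}=R_g-2\Ric(\nu,\nu)+H^2-|\sff|^2$, this gives
\[
R_{g'}-2\Delta_{g'}w-|\nabla w|_{g'}^2=R_g+|\sff|^2+H^2+2X(H)+|\nabla w|^2_{g'} .
\]
The sectional curvatures of $Y\times\R$ are at most $K_g^+$. By the Gauss equation, $2K^+_{g'}\le2K^+_g+|\sff|^2-\cN(\sff)$. Hence
\[
P^{g'}_w\ge P^g+\cN(\sff)+H^2+2X(H).
\]
Now use $e^wdV_{g'}=dV_g$ and integrate the last term by parts.
\end{proof}

Call $u\in C^\infty(M)$ \emph{admissible} if it is a linear function of $x$ far out in $E$ and has bounded support in $M\setminus E$. Then $\nabla u$ is bounded, and $|\nabla^2u|=O(|x|^{-\tau-1})$ is square integrable.

\begin{prop}\label{prop:CZ}
If $\mass=0$, then $\int_M|\nabla^2u|^2\le2C_n\int_M(\Delta u)^2$ for every admissible $u$.
\end{prop}

\begin{proof}
By \eqref{eq:algebra}, it suffices to show that $I=\int_M\cN(\nabla^2u)-(\Delta u)^2$ is at most zero. Suppose $I>0$. Constants may now depend on $u$.

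For large $\lambda$, the form $du$ defines a closed form $\alpha$ on $N_\lambda$. Using the metric $g_\lambda$, put $b=|\nabla\alpha|^2$ and $f=\cN(\nabla\alpha)-(\dv\alpha)^2$. Then $|f|\le Cb$. On the end, $b\le C|x|^{-2\tau-2}$, and $b=0$ beyond $A_\lambda$. Off the end, $b$ has fixed compact support. So \eqref{eq:hardy} and the Poincar\'e inequality on a fixed compact set give
\begin{equation}\label{eq:b}
\int b\le C,\qquad\int b\,(\chi-\bar\chi)^2\le C\mathcal D,\qquad\int f=I+o(1).
\end{equation}

Apply Lemma~\ref{lem:graph} to $t\alpha$ with $t$ small. We have $|X|\le Ct$, and $\sff=t\nabla\alpha+O(t^3\sqrt b)$, and $H=t\dv\alpha+O(t^3\sqrt b)$. Also $4|H\chi\,X(\chi)|\le|\nabla\chi|^2+Ct^4b\chi^2$. Thus, for the complete metric $g_\lambda+t^2\alpha\otimes\alpha$,
\[
Q_w(\chi)\ge2\mathcal D+\int P\chi^2+t^2\int(f-Ct^2b)\chi^2 .
\]
Write $\chi=\bar\chi+(\chi-\bar\chi)$ and use \eqref{eq:b}. For small $t$ and large $\lambda$, the last integral is at least $\frac12I\bar\chi^2-C'\mathcal D$, with $C'$ independent of $t$ and $\lambda$. Fix such a $t$ with $C't^2\le1$. By \eqref{eq:shell} and $\mass=0$,
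\[
Q_w(\chi)\ge\mathcal D+\tfrac12t^2I\bar\chi^2-o(1)(\mathcal D+\bar\chi^2).
\]
For large $\lambda$ this is \eqref{eq:forbidden}, a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $\mass=0$. A square integrable harmonic function on a complete manifold is constant, by Caccioppoli's inequality. As $M$ has infinite volume, such a function is zero. Hence $\Delta(C_c^\infty(M))$ is dense in $L^2(M)$.

Fix $i\le m$, and an admissible $u$ equal to $x_i$ far out. Choose $v_j\in C_c^\infty(M)$ with $\Delta(u+v_j)\to0$ in $L^2$. By Proposition~\ref{prop:CZ}, $\nabla^2(u+v_j)\to0$ in $L^2$. In particular $\nabla^2v_j$ is bounded in $L^2$, and Hardy's inequality for $|\nabla v_j|$ bounds $\int_E|x|^{-2}|\nabla v_j|^2$. After subtracting constants, a subsequence of $u+v_j$ converges locally to a function $u_i$ with
\[
\nabla^2u_i=0,\qquad\int_E|x|^{-2}|\nabla u_i-\nabla x_i|^2<\infty .
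\]
The inner products $\langle\nabla u_i,\nabla u_j\rangle$ are constant. Since $\int_E|x|^{-2}=\infty$, they equal $\delta_{ij}$.

The flows of these parallel gradients split $M$ isometrically as $\R^m\times S$, with $S$ a complete oriented surface. This product has only one end, so each plane $\R^m\times\{y\}$ goes to infinity in $E$. The scalar curvature is constant along the plane and tends to that of $g_0$. Therefore $S$ has the same constant curvature as $S^2$, and is isometric to it.
\end{proof}

\section{Proof of Theorem~\ref{thm:range}}

\subsection{Nonnegative mass}
The case $k=2$ is contained in Theorem~\ref{thm:main}. The other pairs with $(m-2)(k-2)\le2$ are $(m,k)=(3,3)$, $(3,4)$ and $(4,3)$. For these we apply Theorem~\ref{thm:BHJ}. This requires a pointwise version of Construction~\ref{constr}, which we obtain by a local correction in the spirit of Corvino \cite{Cor}.

Suppose $M$ has one end and $\mass<0$. We may assume $\tau\le m-2$. For these pairs, both $2\tau+2$ and $\tau+3$ exceed $m$.

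\smallskip
\textbf{Step 1: the error of the cutoff.}
Extend $\bar q$ smoothly over $\R^m$, and put $f=\ell(\bar q)$. Then $f$ is integrable, and $\int f=-a$ with $a=-\mass/|S^k|>0$. By \eqref{eq:expand}, $f\ge-o(|x|^{-m})$. Define
\[
e_\lambda(y)=\lambda^m\big(\ell(\zeta_\lambda\bar q)-\zeta_\lambda f\big)(\lambda y).
\]
This function is supported in $\{1\le|y|\le2\}$, and $\|e_\lambda\|_{C^2}\le C\lambda^{m-2-\tau}$. Since $\ell(\zeta_\lambda\bar q)$ is orthogonal to affine functions, dominated convergence gives $\int e_\lambda\to a$ and $\int y_ie_\lambda\to0$.

\smallskip
\textbf{Step 2: the correction.}
On $U=\{\frac12<|y|<3\}$ let
\[
\theta(y)=\exp\Big(-\frac1{|y|-1/2}-\frac1{3-|y|}\Big),
\]
and extend $\theta$ by zero. Outside a compact annulus $J\subset U$, which we take to contain $\{1\le|y|\le2\}$, we have
\begin{equation}\label{eq:edge}
\theta+|D\theta|+|D^2\theta|\le C\Delta\theta .
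\end{equation}
Choose a radial $b\in C_c^\infty(U)$ with $b\ge0$, $b>0$ on $J$ and $\int b=a$. Choose $\varepsilon>0$ so that $b+\varepsilon\Delta\theta>0$ on $U$. Multiplying $b$ by an affine function, we get $b_\lambda$ with the same integral and first moments as $e_\lambda$. By Step 1, $b_\lambda\to b$.

On an annulus, a compactly supported function of integral zero is the divergence of a compactly supported vector field, with control of the support and of the $C^2$ norm. Apply this to $b_\lambda-e_\lambda$. The components of the resulting field have integral zero, because the first moments of $b_\lambda-e_\lambda$ vanish. So we can apply it again to each component. After symmetrizing, and inverting $T\mapsto T-(\tr T)\,dy^2$, we obtain a symmetric tensor $T_1$ on $\R^m$ with
\[
\ell(T_1)=b_\lambda-e_\lambda,\qquad\|T_1\|_{C^2}\le C\lambda^{m-2-\tau}.
\]
It is supported in a fixed compact annulus $J'$ with $J\subset J'\subset U$. The tensor $T_0=-\frac{\varepsilon\theta}{m-1}\,dy^2$ has $\ell(T_0)=\varepsilon\Delta\theta$. Put
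\[
g'=g_\lambda+T,\qquad T_{ij}(x)=\lambda^{2-m}(T_0+T_1)_{ij}(x/\lambda).
\]
For $x/\lambda\in J'$, Lemma~\ref{lem:expand} gives
\[
2\cC_m(g')=\zeta_\lambda f+\lambda^{-m}(b_\lambda+\varepsilon\Delta\theta)+o(\lambda^{-m})>0
\]
when $\lambda$ is large. For $x/\lambda\in U\setminus J'$, the metric $g_\lambda$ equals $g$ or $g_0$, and \eqref{eq:expandT} and \eqref{eq:edge} give
\[
2\cC_m(g')\ge(1-o(1))\,\lambda^{-m}\varepsilon\Delta\theta>0 .
\]
So $g'$ has $\cC_m\ge0$ on the closed manifold $N_\lambda$, and $\cC_m>0$ on some closed ball $B$.

\smallskip
\textbf{Step 3: strict positivity.}
Choose a smooth function $v$ on $N_\lambda$ whose critical points all lie in the interior of $B$. Put $\psi=-e^{Lv}$. The sectional curvatures of $e^{2s\psi}g'$ are
\[
e^{-2s\psi}\big(K(e_p,e_q)-s(\psi_{pp}+\psi_{qq})+O(s^2)\big).
\]
Every index occurs in the sum defining $\cC_m$. So the coefficient of $s$ in that sum is at least $e^{Lv}(L^2|\nabla v|^2-CL)$, which is positive off the interior of $B$ when $L$ is large. For small $s>0$ we obtain $\cC_m>0$ on all of $N_\lambda$. But $N_\lambda$ maps to $S^k\times\T^m$ with degree $\pm1$, and $m+k\le7$. This contradicts Theorem~\ref{thm:BHJ}.

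\subsection{Negative mass}
The examples are warped products, as in \cite{Xu}. On $\R^m\times S^k$ let
\[
g=e^{2\phi}dx^2+e^{2\eta}g_{S^k},\qquad\phi=(1+|x|^2)^{-(m-2)/2},\qquad k\eta=-(m-1)\phi+t\psi .
\]
Here $0\le t\le1$, the function $\psi$ is radial and tends to zero at infinity, and $\Delta\psi\ge0$ is a nonzero smooth function supported in $\{1\le|x|\le2\}$. Note that $\Delta\psi\le C|\nabla\phi|^2$ and $|\nabla\psi|\le C|\nabla\phi|$. If the sphere is small, \eqref{eq:warped} holds everywhere. In Euclidean terms it reads
\begin{align*}
2e^{2\phi}\cC_m&=-2(m-1)\Delta\phi-(m-1)(m-2)|\nabla\phi|^2\\
&\qquad-2k\big(\Delta\eta+|\nabla\eta|^2+(m-2)\nabla\phi\cdot\nabla\eta\big)\\
&=\Big(\frac{m-1}k\big((m-2)(k-2)-2\big)+O(t)\Big)|\nabla\phi|^2 .
\end{align*}
Definition~\ref{def:end} is satisfied with $\tau=m-2$, and
\[
\mass=-2|S^k|\lim_{\rho\to\infty}\int_{|x|=\rho}\partial_\rho\big((m-1)\phi+k\eta\big)=-2t\,|S^k|\int_{\R^m}\Delta\psi .
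\]
If $(m-2)(k-2)>2$, a small $t>0$ gives $\cC_m\ge0$ and $\mass<0$. If $(m-2)(k-2)=2$, then $t=0$ gives $\cC_m=0$ and $\mass=0$. In this case the sectional curvature of the fiber over the origin is larger than every sectional curvature of $g_0$, so $g$ is not isometric to the model. \qed

\end{document}
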